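\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\p}{\partial}

\begin{document}

\title[A Schwarzian characterization of Jacobians]{Degenerations of Fay's
identity of arbitrary order and a Schwarzian characterization of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fay's trisecant identity yields one Schwarzian equation in each order
$n\geq3$ of a local parameter, starting with the Schwarzian
Kadomtsev-Petviashvili equation. We prove that each of these equations, taken
alone, characterizes Jacobians among indecomposable principally polarized
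abelian varieties. Apart from one hyperelliptic configuration in orders
$n\geq4$, it also determines all parameters of the solution.
\end{abstract}

\maketitle

\section{Introduction}
Mumford \cite{Mum} showed that theta-functional solutions of integrable
partial differential equations (PDEs) can be read off from Fay's trisecant
identity \cite{fay} by letting points of the Riemann surface coalesce. Kalla
\cite{Kal} found a further degeneration of this kind. Klein and Pillet
\cite{KP} continued the expansion to third order in the local parameter. They
obtained solutions of the Schwarzian Kadomtsev-Petviashvili (KP) equation of
Weiss \cite{Wei},
\begin{equation}\label{SKP}
\Big(\frac{\phi_t}{\phi_x}-\frac14\{\phi;x\}\Big)_x
-\frac34\Big(\frac{\phi_y}{\phi_x}\Big)_y
-\frac38\Big(\frac{\phi_y^2}{\phi_x^2}\Big)_x=0,
\end{equation}
in terms of a logarithmic derivative of the theta function, and they left the
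higher orders open. Here
$\{\phi;x\}=\phi_{xxx}/\phi_x-\frac32(\phi_{xx}/\phi_x)^2$, and our $t$ is
twice the time of \cite{KP}. The hierarchy containing (\ref{SKP}) is described
by Bogdanov and Konopelchenko \cite{BK,BK2}, and in terms of pairs of tau
functions by Prokofev and Zabrodin \cite{PZ}.

Some identities of this kind have a converse: they hold only on Jacobians.
Shiota \cite{Shi} proved this for the KP equation, and Krichever
\cite{Kri,Kri2} for a single flex or trisecant of the Kummer variety; see also
\cite{AKM,ACP}. Grushevsky \cite{Gru} proved it for Fay's two-point identity.
We know of no converse for a Schwarzian equation. In this paper we prove one
in every order, and we classify the solutions.

Let $\mathbb B$ be a symmetric $g\times g$ matrix with positive definite
imaginary part, $g\geq2$, and let $\Theta$ be its Riemann theta function. Put
$\Lambda=\mathbb Z^g+\mathbb B\mathbb Z^g$ and $X=\C^g/\Lambda$. We assume
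throughout that $X$ is \emph{indecomposable}, i.e., that the divisor
$T=\{\Theta=0\}$ is irreducible. A \emph{potential} is a function of
$(z,s)\in\C^g\times\C$ of one of the forms
\begin{align}
\phi&=e^{s}\,\Theta(z+A)/\Theta(z),\qquad A\notin\Lambda,\tag{M}\\
\phi&=s+\p_B\ln\Theta(z),\qquad B\in\C^g\setminus\{0\}.\tag{L}
\end{align}
Let $\bv_j=(V_j,\gamma_j)\in\C^g\times\C$ be vectors with $V_1\neq0$, and let
$\p_j$ be the derivative along $\bv_j$. The indices $x,y,t$ stand for
$\p_1,\p_2,\p_3$, and a vector written as a superscript denotes translation
of the argument. With
\[
\bv(k)=\sum_{j\geq1}\bv_j\frac{k^j}{j},\qquad
w=\frac{\phi_{xx}+\phi_y}{2\phi_x},
\]
we define differential expressions $S_n$ by the formal series
\begin{equation}\label{R}
R[\bv]:=\p_1\ln\frac{\phi^{\bv(k)}-\phi}{k\phi_x}-w^{\bv(k)}+w
=\sum_{n\geq3}S_nk^{n-1}.
\end{equation}
The expression $S_n$ involves only $\bv_1,\dots,\bv_n$, and $3S_3$ is the left
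hand side of (\ref{SKP}). Equations for $\phi$ are required to hold on all of
$\C^{g+1}$.

Suppose that $\mathbb B$ is the period matrix of a Riemann surface $\cR$, with
normalized holomorphic differentials $\omega=(\omega_1,\dots,\omega_g)$ and
prime form $E$. Take points $a,b,c$ with $a\neq b,c$, and put
\begin{align*}
A&=\textstyle\int_c^b\omega,&\Omega(p)&=d_p\ln\big(E(b,p)/E(c,p)\big)
&&\text{if }b\neq c,\\
B&=\omega(b)/dk_b,&\Omega(p)&=d_pD_b\ln E(b,p)&&\text{if }b=c,
\end{align*}
where $k_b$ is a local parameter at $b$ and $D_b=d/dk_b$. This gives a
potential of the form (M) or (L) respectively. In a local parameter $k$ at
$a$, write
\[
\int_a^{p(k)}(\omega,\Omega)=\bu(k)=\sum_{j\geq1}\bu_j\frac{k^j}{j}.
\]
We say that $(\phi;\bv_1,\dots,\bv_n)$ is of \emph{Fay type} if it arises in
this way with $\bv_j=\bu_j$ for $j\leq n$. The data are \emph{special} if
$b+c\sim2a$. This means that $\cR$ is hyperelliptic, $a$ is a branch point,
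and the involution maps $b$ to $c$.

\medskip\noindent\textbf{Main theorem Part I}\\
\emph{If $(\phi;\bv_1,\dots,\bv_n)$ is of Fay type, then $S_3=\dots=S_n=0$.}

\medskip
The solution of \cite{KP} is the case $n=3$, $b=c$. The coordinate $s$ takes
the place of the odd theta function appearing there. It contributes a linear
function of the times, which we keep explicit. Part I is new only in form,
since $R[\bv]=0$ is a confluent version of the generating equations of
\cite{BK2,PZ}. Our results are the following two converses.

\medskip\noindent\textbf{Main theorem Part II}\\
\emph{Let $F$ be a polynomial in $\phi$ and its derivatives such that
\begin{equation}\label{F0}
F\equiv F_0(\phi_y,\phi_{xx})\pmod{\phi_x},\qquad
F_0\text{ homogeneous},\quad F_0(0,1)\neq0 .
\end{equation}
If a potential satisfies $F=0$, then $X$ is a Jacobian and $(\phi;\bv_1)$ is
of Fay type. This applies to $F=\phi_x^nS_n$. Hence, for any fixed $n\geq3$,
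$X$ is a Jacobian if and only if $S_n=0$ for some potential and some vectors
$\bv_1,\dots,\bv_n$ with $V_1\neq0$.}

\medskip\noindent\textbf{Main theorem Part III}\\
\emph{Let a potential satisfy $S_n=0$ for one $n\geq3$. If $n=3$, or if the
data given by Part II are not special, then $(\phi;\bv_1,\dots,\bv_n)$ is of
Fay type. For special data the same conclusion follows from
$S_3=\dots=S_n=0$, but for $n=5$ it does not follow from $S_5=0$ alone.}

\medskip
Thus the potentials solving (\ref{SKP}) are exactly those of Fay type, and on
a non-hyperelliptic Jacobian one equation $S_n=0$ implies all lower ones.
Part II assumes no integrability, and it restricts $F$ only modulo $\phi_x$.

The criteria of \cite{Kri,Kri2,Gru} are linear relations between products of
theta translates that are given in advance. Here no such product is given. We
show that the equation forces the divisor of $\phi_x$ to split into two
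translates of $T$, and only then apply Krichever's flex theorem. The
parameters are identified with the help of Debarre's theorem on minimal
classes \cite{Deb}. The use of reducible divisors in the Schottky problem goes
back to Weil and to \cite{BD}; see \cite{GS} for a recent instance.

Section 2 fixes notation and states the results we quote. Sections 3, 4 and 5
prove the three parts of the theorem. Section 6 treats reductions of
(\ref{SKP}), and section 7 lists open questions.

\section{Preliminaries}
\subsection{Basic definitions}
We write $\Theta^P(z)=\Theta(z+P)$, and $T^P$ for the divisor of $\Theta^P$.
We put $\zeta=\p_1\ln\Theta$ and $\zeta^P=\p_1\ln\Theta^P$. A subvariety of
$X$ is \emph{invariant} if it is stable under translation by $\C V_1$. An
effective divisor $D$ has a normalized theta function $\vartheta$ and a
semi-positive Hermitian form $H_D$, and $\vartheta$ is constant along
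$\ker H_D$ \cite{BL}. We put $H=H_T$. Three facts will be used repeatedly.

\smallskip\noindent(A) \emph{An abelian function whose polar divisor is at
most $T^P$ is constant}, since $h^0(T^P)=1$.

\smallskip\noindent(B) \emph{If $\sum_i\p_{N_i}\ln\vartheta_i$ differs from an
abelian function by an entire function, then $\sum_iH_{D_i}(N_i,\cdot)=0$.}
Indeed, the entire function has the periods
$\pi\sum_iH_{D_i}(N_i,\lambda)$, which are antilinear in $\lambda\in\Lambda$.
Its derivatives are periodic, so it is affine, and the periods are also
linear. In particular $D$ is invariant if and only if $H_D(V_1,\cdot)=0$, and
$\p_N\Theta$ vanishes identically on $T$ only for $N=0$.

\smallskip
Put $\epsilon=1$ in case (M), and $\epsilon=0$, $A=0$ in case (L). For
$\bd=(N,\gamma)$ we have $\p_\bd\phi=e^{\epsilon s}\sigma_\bd/\Theta^2$, where
$\sigma_\bd$ is a section of $\mathcal O(T+T^A)$ and
\begin{equation}\label{onT}
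\sigma_\bd=-\chi\,\p_N\Theta\quad\text{on }T .
\end{equation}
Here $\chi=\Theta^A$ in case (M) and $\chi=\p_B\Theta$ in case (L). In both
cases $\chi\not\equiv0$ on $T$. The divisor $\cC$ of $\sigma:=\sigma_{\bv_1}$
is called the \emph{critical divisor}. It does not contain $T$, and
$H_\cC=2H$. By (\ref{onT}), $\p_\bd\phi\equiv0$ only for $\bd=0$. Hence:

\smallskip\noindent(C) \emph{$\p_\bd\phi/\phi_x$ is an abelian function with
polar divisor at most $\cC$. It is constant only if $\bd\in\C\bv_1$.}

\subsection{Fay's identities}
For points of the universal cover of $\cR$ we write $p-q$ for
$\int_q^p\omega$.
\begin{theo}[Fay \cite{fay}]
For all $z\in\C^g$ and all points $b,c,p,q$,
\begin{align*}
&\Theta(z+b-c)\Theta(z+p-q)E(b,q)E(p,c)\\
&\quad-\Theta(z+b-q)\Theta(z+p-c)E(b,c)E(p,q)\\
&=\Theta(z)\Theta(z+b+p-c-q)E(b,p)E(q,c).
\end{align*}
\end{theo}
Divide by $\Theta(z)\Theta(z+p-q)E(b,q)E(p,c)$ and note that
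$\exp\int_q^p\Omega=E(b,p)E(q,c)/(E(b,q)E(p,c))$. For the potential (M) this
gives
\begin{equation}\label{Fay}
\phi^{\int_q^p(\omega,\Omega)}-\phi=\kappa(p,q)\,e^{\epsilon s}\,
\frac{\Theta(z+b-q)\Theta(z+p-c)}{\Theta(z)\Theta(z+p-q)},
\end{equation}
with $\kappa=-E(b,c)E(p,q)/(E(b,q)E(p,c))$. The terms of first order in the
limit $b\to c$ give (\ref{Fay}) for the potential (L), with
$\kappa=-E(p,q)/(E(b,q)E(p,b))$. In both cases, for $p,q$ near $a$, $\kappa$
is $k(p)-k(q)$ times a non-vanishing function.

\subsection{Known results on Jacobians}
\begin{theo}[Krichever {\cite[Theorem 1.1]{Kri}}]\label{Kri}
Let $X$ be indecomposable and $V_1\neq0$. Suppose that there are vectors
$V$, $P\notin\Lambda$ and constants $\mu,\nu$ such that, for all $z$,
\[
\big(\p_y-\p_x^2-2\p_x^2\ln\Theta\big)
\big(e^{\mu x+\nu y}\,\Theta^P/\Theta\big)=0,
\]
where the theta functions are evaluated at $z+xV_1+yV$. Then $X$ is a
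Jacobian.
\end{theo}
The Laurent expansion of this linear equation at a zero of $\Theta$ gives
\cite{AKM}, \cite[section 1]{Kri}
\begin{multline}\label{K}
(\Theta_y^2-\Theta_{xx}^2)\Theta_{xx}
+2(\Theta_{xx}\Theta_{xxx}-\Theta_y\Theta_{xy})\Theta_x\\
+(\Theta_{yy}-\Theta_{xxxx})\Theta_x^2=0\quad\text{on }T,
\end{multline}
where $y$ now refers to the direction $V$.

Let $W_d\subset\mathrm{Pic}^d(\cR)$ be the variety of effective classes. On a
Jacobian we identify $T$ with $W_{g-1}$, so that $z\mapsto-z$ becomes
$L\mapsto K-L$. The variety $T$ is normal, and $W_{g-2}$ has class $[T]^2/2$
\cite{ACGH}.
\begin{theo}[Debarre {\cite[Theorem 5.1]{Deb}}]\label{Deb}
An effective cycle of class $[T]^2/2$ on a Jacobian is a translate of
$W_{g-2}$ or of $-W_{g-2}$.
\end{theo}
By the Riemann-Roch theorem, for $\beta\in\mathrm{Pic}^1(\cR)$,
\begin{equation}\label{W}
\beta+W_{g-2}\subset W_{g-1}\iff\beta\in W_1 .
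\end{equation}
A smooth point of $T$ is an effective divisor $L$ of degree $g-1$ with
$h^0(L)=1$. The Gauss map $\Gamma:T_{\rm reg}\to|K|$ sends it to the
differential $\sum_i(\p\Theta/\p z_i)\,\omega_i$, which is the one vanishing
on $L$ \cite{ACGH}. Hence $\Gamma$ has finite fibres. It is locally
biholomorphic wherever $\Gamma(L)$ has simple zeros, because these zeros
depend holomorphically on the differential.

\section{Proof of Main theorem Part I}
Put
\begin{equation}\label{PQ}
P=a-c,\qquad Q=b-a,\qquad\psi=\Theta^P/\Theta,
\end{equation}
and take $\bv_j=\bu_j$, $q=a$, $p=p(k)$ in (\ref{Fay}). The first order in $k$
gives
\begin{equation}\label{fact}
\phi_x=C_0\,e^{\epsilon s}\,\Theta^P\Theta^Q/\Theta^2,\qquad C_0\neq0 .
\end{equation}
Dividing (\ref{Fay}) by $k\phi_x$, we get
\[
\frac{\phi^{\bu(k)}-\phi}{k\phi_x}
=(1+\nu_1k+\nu_2k^2+\dots)\,\frac{\psi^{\bu(k)}}{\psi}
\]
with constants $\nu_i$. The coefficient of $k$ shows that
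$w=\nu_1+\psi_x/\psi$. Applying $\p_1\ln$ to both sides gives $R[\bu]=0$.
\qed

Together with (\ref{fact}), the formula for $w$ also gives
\begin{equation}\label{u2}
\p_{\bu_2}\phi/\phi_x=\zeta^P-\zeta^Q+\text{const}.
\end{equation}

\section{Proof of Main theorem Part II}
We first check that $\phi_x^nS_n$ satisfies (\ref{F0}). Put $m=n-1$ and
$\eta=(\phi_{xx}+\phi_y)/2$. The coefficient of $k^m$ in the logarithm in
(\ref{R}) is $(-1)^{m-1}w^m/m$, plus terms with denominator $\phi_x^{m-1}$.
The coefficient of $k^m$ in $w^{\bv(k)}$ is $\p_1^mw/m!$, plus derivatives of
$w$ of order less than $m$. Therefore $\phi_x^nS_n$ is a polynomial, and
\begin{equation}\label{lead}
\phi_x^nS_n\equiv(-1)^m\big(\eta^m\phi_{xx}-\eta\,\phi_{xx}^m\big)
\pmod{\phi_x}.
\end{equation}
Here $F_0(0,1)=\pm(2^{-m}-2^{-1})\neq0$. In the rest of this section $F$ is
any polynomial as in (\ref{F0}), and $\phi$ satisfies $F=0$.

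\subsection{Splitting of the critical divisor}
The following lemma is probably known to experts.
\begin{lem}\label{split}
Let $D$ be an effective divisor with $H_D=2H$. Then either $D$ is a sum of two
translates of $T$, or $D$ is a sum of distinct prime divisors $D_i$ with
$H_{D_i}=2H(\pi_i\cdot,\cdot)$, where the $\pi_i$ are mutually orthogonal
projections onto tangent spaces of abelian subvarieties.
\end{lem}
\begin{proof}
A prime component of $D$ has Hermitian form $H(\alpha\cdot,\cdot)$, where
$\alpha\in\mathrm{End}(X)$ is self-adjoint and $0\leq\alpha\leq2$. The
characteristic polynomial of $\alpha-1$ on $\Lambda$ is monic and integral,
and its roots lie in $[-1,1]$. The product of its non-zero roots is an
integer, so they all equal $\pm1$. Thus $(\alpha-1)^2$ is a self-adjoint
idempotent in $\mathrm{End}(X)$. Since $X$ is indecomposable, it is $0$ or
$1$. Hence $\alpha=1$, or $\alpha=2\pi$ for a non-zero orthogonal projection
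$\pi$.

If $\alpha=1$ for some component, then this component and the rest of $D$ are
translates of $T$. Otherwise the projections belonging to the components,
counted with multiplicity, add up to $1$. They are then mutually orthogonal,
and in particular none is repeated.
\end{proof}

\begin{prop}\label{factor}
We have $\sigma=C\,\Theta^P\Theta^Q$ with $C\neq0$, $P+Q=A$ and
$P,Q\notin\Lambda$. If $P-Q\notin\Lambda$, then for some constant $r\neq0$
\begin{equation}\label{r}
\phi_y/\phi_x=r(\zeta^P-\zeta^Q)+\mathrm{const}.
\end{equation}
\end{prop}
\begin{proof}
Since $H_\cC(V_1,\cdot)\neq0$, some component $D_1$ of $\cC$ is not invariant.
If it is a multiple component, then $\cC=2T^P$ by Lemma \ref{split}. Suppose
that it is simple. Then $\phi_{xx}\not\equiv0$ on $D_1$, and
$F_0(\phi_y/\phi_{xx},1)=0$ there. As $D_1$ is irreducible, we get
$\phi_y=r\phi_{xx}$ on $D_1$ with a constant $r$, and $r\neq0$ by (\ref{F0}).
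If $\vartheta_1$ is the theta function of $D_1$, it follows that
\begin{equation}\label{nopole}
\phi_y/\phi_x-r\,\p_1\ln\vartheta_1\quad\text{has no pole along }D_1 .
\end{equation}

Assume that the second alternative of Lemma \ref{split} holds for $\cC$. This
includes the case of irreducible $\cC$. Let $X_1$ be the abelian subvariety
with tangent space $\mathrm{im}\,\pi_1$. The divisors $D_i$, $i\neq1$, are
stable under $X_1$, so a general coset of $X_1$ does not meet them. On such a
coset the function (\ref{nopole}) is entire, and
$\p_1\ln\vartheta_1=\p_{\pi_1V_1}\ln\vartheta_1$. Fact (B), applied to $X_1$,
gives $r\pi_1V_1=0$. Then $D_1$ is invariant, a contradiction.

So in all cases $\cC=T^P+T^Q$. Since $\cC\sim T+T^A$, we may choose $P+Q=A$,
and then $\sigma=C\,\Theta^P\Theta^Q$. Since $T\not\subset\cC$, we have
$P,Q\notin\Lambda$. If $D_1=T^P\neq T^Q$, then
$\phi_y/\phi_x-r(\zeta^P-\zeta^Q)$ is an abelian function with polar divisor
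at most $T^Q$. Now (\ref{r}) follows from (A).
\end{proof}

\subsection{The linear equation}
Suppose first that $P-Q\notin\Lambda$. Put $\psi=\Theta^P/\Theta$ and
$\psi^*=\phi_x/\psi=Ce^{\epsilon s}\Theta^Q/\Theta$. By (\ref{r}), some linear
combination $\p$ of $\p_1$ and $\p_2$ satisfies
$\p\phi=\psi_x\psi^*-\psi\psi^*_x$. So $\phi$ has the form of a squared
eigenfunction potential, as in \cite{BK}. The relation $\p\phi_x=(\p\phi)_x$
reads
\[
\frac{\p\psi-\psi_{xx}}{\psi}=-\frac{\p\psi^*+\psi^*_{xx}}{\psi^*}.
\]
Both sides are abelian functions. The poles on the left lie in $T\cup T^P$,
and those on the right in $T\cup T^Q$. Hence they lie in $T$. Along $T$ the
left hand side is $2\zeta_x$ up to a simple pole. By (A),
$\p\psi=\psi_{xx}+(2\zeta_x+\text{const})\psi$.

Now suppose that $P-Q\in\Lambda$. Then $\phi_x=\psi^2$, where $\psi$ is
$\Theta^P/\Theta$ times the exponential of an affine function of $(z,s)$. On a
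line in the direction $\bv_1$ that crosses $T$ at a general point $x=0$, write
$\psi=\psi_{-1}/x+\psi_0+O(x)$. The derivative $\phi_x$ has no residue, so
$\psi_0=0$. Since $2\zeta_x=-2/x^2+O(1)$, the abelian function
$\psi_{xx}/\psi+2\zeta_x$ has no pole along $T$. It has at most a simple pole
along $T^P$, so it is constant by (A).

In both cases the hypothesis of Theorem \ref{Kri} holds, in the second case
with $V=0$. Hence $X$ is the Jacobian of a Riemann surface $\cR$, and
(\ref{K}) holds for some $V$.

\subsection{Identification of the points}
Let $G$ be the divisor of $\Theta_x$ on $T$. As a cycle on $X$ it has class
$[T]^2$, and $-G=G$. On $T_{\rm reg}$ it is the pull-back by $\Gamma$ of the
hyperplane $\Pi\subset|K|$ annihilating $V_1$. Since $\Gamma$ has finite
fibres, each component of $G$ has dense image in $\Pi$. Invariant components
of $G$ are the well-known difficulty in \cite{Shi,AKM,ACP}. On a Jacobian they
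can be handled directly.

\begin{lem}\label{tangent}
The vector $V_1$ is proportional to $\omega(a)$ for some $a\in\cR$.
\end{lem}
\begin{proof}
Suppose not. Then $\Pi$ has no base point, so its general member has simple
zeros. Thus $\Gamma$ is locally biholomorphic at the general point of each
component of $G$, and $G$ is reduced. In this proof $y$ refers to the
direction $V$ of (\ref{K}).

\emph{Step 1: $\Theta_{xx}$ vanishes identically on no component $Z$ of $G$.}
Assume that it does. At a general point, $\Theta$ and $\Theta_x$ generate the
ideal of $Z$, and $\p_1$ preserves this ideal. So $Z$ is invariant, and all
$\p_1^i\Theta$ vanish on it. The function $h=\Theta_{xx}/\Theta_x$ on $T$ is
holomorphic at general points of $Z$. Dividing (\ref{K}) by $\Theta_x$, we
find
\[
\Theta_y(h\,\Theta_y-2\Theta_{xy})=0\quad\text{on }Z .
\]

Suppose that $\Theta_y\not\equiv0$ on $Z$. For a constant vector $N$, consider
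the rational function $f=\Theta_N/\Theta_y$ on $Z$, where
$\Theta_N=\p_N\Theta$. At a general point of $Z$ the vector $N-fV$ is tangent
to $T$. Applying it to $\Theta_{xx}=h\Theta_x$ gives
\[
\Theta_{xxN}-f\Theta_{xxy}=h(\Theta_{xN}-f\Theta_{xy})\quad\text{on }Z .
\]
We may differentiate $\Theta_N=f\Theta_y$ with respect to $x$ on $Z$. The last
equation then becomes $f_{xx}\Theta_y+2f_x\Theta_{xy}=hf_x\Theta_y$, that is,
$f_{xx}=0$. So $f$ is affine on a general line $z+\C V_1\subset Z$. Since $X$
is compact, there are $x_i\to\infty$ with $x_iV_1\to0$ in $X$. Then
$f(z+x_iV_1)\to f(z)$, which forces $f_x=0$. As $N$ is arbitrary, $d\Theta_x$
is proportional to $d\Theta$ on $Z$. This is impossible, because $G$ is
reduced.

Hence $\Theta_y\equiv0$ on $Z$. Since $\Gamma(Z)$ is dense in $\Pi$, this
gives $V\in\C V_1$. Then (\ref{K}) shows that $\Theta_{xx}$ vanishes on all of
$G$. As $G$ is reduced and $T$ is normal, $h$ is holomorphic on the preimage
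of $T$ in $\C^g$. Pull $h$ back to $\cR$ by $p\mapsto p+L$, with
$L\in W_{g-2}$ fixed. Then $dh$ is a holomorphic differential with zero
$a$-periods and with $b$-periods $-4\pi iV_1$. This contradicts $V_1\neq0$.

\emph{Step 2.} By Step 1 and (\ref{K}), on each component of $G$ exactly one
of the relations $\Theta_y=\pm\Theta_{xx}$ holds. Since $\Theta$ is even,
$z\mapsto-z$ exchanges the two signs. Therefore $G=Z_++(-Z_+)$ with an
effective cycle $Z_+$ of class $[T]^2/2$. By Theorem \ref{Deb} and (\ref{W}),
$G$ has a component $a+W_{g-2}$ with $a\in\cR$. Its image under $\Gamma$ is
dense in $\Pi$ and consists of differentials vanishing at $a$. So $a$ is a
base point of $\Pi$, a contradiction.
\end{proof}

Choose a local parameter at $a$ with $V_1=\omega(a)/dk$, and put
$Z=a+W_{g-2}$. The differential $\Gamma(L)$ vanishes at $a$ exactly when $a$
lies in $L$ or in $K-L$. So $G$ has support $Z\cup(-Z)$, and comparison of
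classes gives $G=Z+(-Z)$, also when $Z=-Z$. By (\ref{onT}),
\begin{equation}\label{chi}
-\chi\,\Theta_x=C\,\Theta^P\Theta^Q\quad\text{on }T,
\end{equation}
and hence $G\leq T^P|_T+T^Q|_T$.

We cannot have $G\leq T^P|_T$. These two divisors have the same class, so they
would be equal, and $\Theta^P/\Theta_x$ would have no zeros or poles on $T$.
The pull-back of $(2\pi i)^{-1}d\ln(\Theta^P/\Theta_x)$ to $\cR$ would be a
holomorphic differential with integer $a$-periods and with $b$-periods
congruent to $-P$ modulo $\mathbb Z^g$. This would give $P\in\Lambda$. The
same argument applies to $Q$.

After exchanging $P$ and $Q$ if necessary, we therefore have $Z\subset T^Q$
and $-Z\subset T^P$. In other words, $Z+Q$ and $Z-P$ lie in $T$. By (\ref{W}),
$Q=b-a$ and $P=a-c$ for points $b,c\neq a$. We choose the paths of integration
so that these equalities hold in $\C^g$. In case (M) we get $A=b-c$ and
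$b\neq c$. In case (L) we get $b=c$. Comparing (\ref{chi}) with the
restriction of (\ref{fact}) to $T$ then shows that $B$ is a multiple of
$\omega(b)$, so $B=\omega(b)/dk_b$ for a suitable $k_b$.

Thus $\phi$ is the potential belonging to $b$ and $c$. The sections
$\sigma_{\bv_1}$ and $\sigma_{\bu_1}$ are both multiples of $\Theta^P\Theta^Q$,
and they agree on $T$ by (\ref{onT}). Hence $\bv_1=\bu_1$. The remaining
implication in the last sentence of Part II is Part I. \qed

\section{Proof of Main theorem Part III}
Let $S_n=0$ and $m=n-1$. By Part II we have $\bv_1=\bu_1$, and
$\cC=T^P+T^Q$ with $P,Q$ as in (\ref{PQ}). The data are special exactly when
$T^P=T^Q$. Two operations on the data leave $\phi$ and $\bu_1$ unchanged.
\begin{itemize}
\item[(i)] Replacing $k$ by $k+\beta k^l$, $l\geq2$, preserves $\bu_j$ for
$j<l$ and adds an arbitrary multiple of $\bu_1$ to $\bu_l$.
\item[(ii)] Reversing all canonical cycles, changing the signs of the local
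parameters, and exchanging $b$ and $c$ replaces $\bu_j$ by $(-1)^{j-1}\bu_j$.
It exchanges $P$ and $Q$.
\end{itemize}

\subsection{Special data}
Here $\phi_x$ has a double zero along $T^P$. Suppose that $w$ has a double
pole there. Then the term $\p_1(w^m)$ in $S_n$ has a pole of order $2m+1$,
while all other terms have poles of order at most
$\max(2m-1,m+2)<2m+1$. This is impossible. So $\phi_y/\phi_x$ has at most a
simple pole along $T^P$, and it is constant by (A). By (\ref{u2}), (C) and
(i), we can arrange that $\bv_2=\bu_2$.

Suppose that $\bv_j=\bu_j$ for $j<l$ and that $S_l=0$. Put $\bd=\bv_l-\bu_l$.
The vector $\bv_l$ enters $S_l$ only through $\frac1l(\p_l\phi/\phi_x)_x$, so
Part I gives $(\p_\bd\phi/\phi_x)_x=0$. The polar divisor of
$\p_\bd\phi/\phi_x$ is then invariant and supported on $T^P$, hence empty. By
(C) and (i) we can arrange that $\bd=0$. Induction on $l$ proves the positive
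statements for special data, including the case $n=3$.

\subsection{Non-special data}
Now (\ref{r}) holds. By (\ref{u2}), (C) and (i), we may assume that
$\bv_2=r\bu_2$. Put $\rho=(1+r)/2$ and $\rho'=(1-r)/2$. Then
\begin{equation}\label{w}
w=\rho\,\zeta^P+\rho'\zeta^Q-\zeta+\text{const},
\end{equation}
and $\eta/\phi_{xx}$ equals $\rho$ on $T^P$ and $\rho'$ on $T^Q$. By
(\ref{lead}), $\rho^m=\rho$ and $\rho'^m=\rho'$. Since $\rho+\rho'=1$, there
are two possibilities, up to (ii):
\begin{equation}\label{cases}
\rho=1,\qquad\text{or}\qquad
\rho=e^{\pm i\pi/3},\quad\rho'=1/\rho,\quad m\equiv1\ (\mathrm{mod}\ 6).
\end{equation}
We compare $\bv(k)$ with the curve
\begin{equation}\label{ref}
\tilde\bu(k)=\bu(\rho k)-\bu(-\rho'k)=\sum_j\lambda_j\bu_j\frac{k^j}{j},
\qquad\lambda_j=\rho^j-(-\rho')^j .
\end{equation}
Since $\lambda_1=1$ and $\lambda_2=r$, the two curves agree modulo $k^3$.
Below, $[k^m]$ denotes the coefficient of $k^m$. At a general point of $T^P$,
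the function $\xi=\phi_x/\phi_{xx}$ is a local equation of $T^P$, and
$\xi_x=1+O(\xi)$.

\begin{lem}\label{comp}
Let $\bv(k)-\tilde\bu(k)=\bd\,k^l/l+O(k^{l+1})$ with $3\leq l\leq n$. Then,
along $T^P$,
\[
[k^m]\big(R[\bv]-R[\tilde\bu]\big)=
-\frac{(n-l+1)(-\rho)^{n-l}}{l\,\xi^{n-l+2}}\,
\frac{\p_\bd\phi}{\phi_{xx}}+O\big(\xi^{-(n-l+1)}\big).
\]
The same formula holds along $T^Q$, with $\rho'$ in place of $\rho$.
\end{lem}
\begin{proof}
Write $O_e$ for a series $\sum f_ik^i$ with $f_i=O(\xi^{e-i})$. The indices
$e$ add under multiplication, and a derivative lowers $e$ by at most one. We
have
\[
\phi^{\tilde\bu(k)}-\phi=k\phi_{xx}(\xi+\rho k+O_2),\qquad
\phi^{\bv(k)}-\phi^{\tilde\bu(k)}=\frac{k^l}{l}\p_\bd\phi+O_{l+1}.
\]
Since $2(l-2)\geq l-1$, it follows that
\[
\ln\frac{\phi^{\bv(k)}-\phi}{\phi^{\tilde\bu(k)}-\phi}
=\frac{k^{l-1}}{l(\xi+\rho k)}\,\frac{\p_\bd\phi}{\phi_{xx}}+O_{l-1}.
\]
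Since $w$ has at most a simple pole, we also have
$w^{\bv(k)}-w^{\tilde\bu(k)}=O_{l-2}$. Now apply $\p_1$ to the logarithm and
take the coefficient of $k^m$.
\end{proof}

\emph{The case $\rho=1$.} Here $\tilde\bu=\bu$, and $R[\bu]=0$ by Part I.
Lemma \ref{comp} and $S_n=0$ give $\p_\bd\phi=0$ on $T^P$. So
$\p_\bd\phi/\phi_x$ has polar divisor at most $T^Q$. By (A) and (C),
$\bd\in\C\bu_1$, and (i) removes it. Induction on $l$ gives $\bv_j=\bu_j$ for
all $j\leq n$.

\smallskip
\emph{The second case of (\ref{cases}) does not occur.} In this case $n\geq8$.
Let $U(k)=\sum U_jk^j/j$ and $\tilde U(k)$ be the $z$-components of $\bu(k)$
and $\tilde\bu(k)$. Take $p=p(\rho k)$ and $q=p(-\rho'k)$ in (\ref{Fay}). With
(\ref{fact}) and (\ref{w}), this gives
\begin{multline}\label{Rt}
R[\tilde\bu]=\zeta^P\big(z+U(\rho k)\big)-\rho\,\zeta^P\big(z+\tilde U(k)\big)
-\rho'\zeta^P(z)\\
+\zeta^Q\big(z-U(-\rho'k)\big)-\rho'\zeta^Q\big(z+\tilde U(k)\big)
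-\rho\,\zeta^Q(z).
\end{multline}
Since $\rho^m=\rho$ and $\rho'^m=\rho'$, we obtain
\begin{multline*}
[k^m]R[\tilde\bu]=\rho\,[k^m]\big(\zeta^P(z+U(k))-\zeta^P(z+\tilde U(k))\big)\\
+\rho'[k^m]\big(\zeta^Q(z-U(-k))-\zeta^Q(z+\tilde U(k))\big).
\end{multline*}
Let $j\geq2$ be the least index with $U_j\neq0$. Then $j\leq3$, because
$U_2=U_3=0$ would give $h^0(3a)=3$, which is impossible for $g\geq2$. Put
$h=\p_{U_j}\Theta^P/\p_1\Theta^P$. Along $T^P$ we have
\[
\zeta^P(z+U(k))-\zeta^P(z+\tilde U(k))
=-\frac{(1-\lambda_j)\,h\,k^j}{j(\xi+k)^2}+O_{j-1},
\]
and therefore
\begin{equation}\label{pole}
[k^m]R[\tilde\bu]=
\frac{(-1)^{n-j}(n-j)\,\rho\,(1-\lambda_j)\,h}{j\,\xi^{n-j+1}}
+O\big(\xi^{-(n-j)}\big).
\end{equation}
Along $T^Q$ the same formula holds with $\rho'$, $Q$ and
$(-1)^{j-1}-\lambda_j$ in place of $\rho$, $P$ and $1-\lambda_j$.

If $j=3$, we first apply Lemma \ref{comp} with $l=3$. Its leading pole is of
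higher order than (\ref{pole}), so $\bd\in\C\bu_1$ as before. Since
$\lambda_3=-2\neq0$, operation (i) removes $\bd$. For both values of $j$ we
may thus apply the lemma with $l=j+1$. As $S_n=0$, its leading pole must
cancel (\ref{pole}). This says that
\[
\p_\bd\phi/\phi_x-\beta\,\p_{U_j}\ln\Theta^P-\beta'\,\p_{U_j}\ln\Theta^Q
\]
is entire, where
\[
\beta=-\tfrac{j+1}{j}\,\rho^j(1-\lambda_j),\qquad
\beta'=-\tfrac{j+1}{j}\,\rho'^j\big((-1)^{j-1}-\lambda_j\big).
\]
By (B), $(\beta+\beta')U_j=0$. But $(\beta,\beta')=(-3\rho,3\rho')$ for $j=2$,
and $(\beta,\beta')=(4,4)$ for $j=3$. In both cases $\beta+\beta'\neq0$, a
contradiction.

\subsection{The exception in order five}
Take special data, and choose $k$ odd under the hyperelliptic involution. The
differentials $\omega$ and $\Omega$ are anti-invariant, so $\bu_{2j}=0$.
Define $\tilde\bu$ by (\ref{ref}), now with $\rho+\rho'=1$ and $\rho\rho'=2$.
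Then
\[
\rho^2+\rho'^2=-3,\qquad\rho^3+\rho'^3=-5,\qquad\rho^4+\rho'^4=1 .
\]
Since $\zeta^P-\zeta^Q$ is constant, (\ref{w}) and (\ref{Rt}) remain valid.
For $\bv=\tilde\bu$ they give
\[
S_3=-2\,\p_1^2\zeta^P\neq0,\qquad S_5=2\,\p_1\p_{U_3}\zeta^P .
\]
The limit $q\to p=p(k)$ in (\ref{Fay}) shows that $\p_{\bu'(k)}\phi/\phi_x$ is
a non-zero multiple of $\Theta^P(z+U(k))\Theta^P(z-U(k))/\Theta^P(z)^2$. For
small $k\neq0$, this quotient is a non-zero multiple of $\p_{U'(k)}\zeta^P$
plus a constant, by (\ref{fact}) in case (L) with $b=p(k)$. The vector $U_3$
is a linear combination of such vectors $U'(k)$. Hence
$\p_{U_3}\zeta^P=\p_\bd\phi/\phi_x$ for some $\bd$. Replacing $\bv_5$ by
$\bv_5-10\,\bd$ makes $S_5$ vanish and does not change $S_3$. By Part I, this
solution of $S_5=0$ is not of Fay type. \qed

\section{Applications to integrable PDEs}
Parts I and III with $n=3$ give a converse to the main theorem of \cite{KP}.
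\begin{cor}
A potential solves the Schwarzian KP equation (\ref{SKP}) if and only if $X$
is a Jacobian and $(\phi;\bv_1,\bv_2,\bv_3)$ is of Fay type.
\end{cor}

We can now decide exactly when the two reductions considered in \cite{KP}
occur. The Schwarzian Korteweg-de Vries (KdV) equation is
$\phi_t/\phi_x-\frac14\{\phi;x\}=\text{const}$. The Schwarzian Boussinesq
equation is (\ref{SKP}) with $\bv_3=0$.
\begin{cor}
A potential solves the Schwarzian KdV equation ($N=2$), or the Schwarzian
Boussinesq equation ($N=3$), if and only if the following holds. The potential
and the flows are of Fay type, and $\cR$ carries a meromorphic function
$f=k^{-N}+O(1)$ with no pole other than $a$, such that $f(b)=f(c)$ in case (M)
and $df(b)=0$ in case (L).
\end{cor}
\begin{proof}
The expression $\phi_t/\phi_x-\frac14\{\phi;x\}$ is an abelian function. For
data of Fay type its poles lie on translates of $T$, which are not invariant.
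So it is constant as soon as its $x$-derivative vanishes. By the previous
corollary, the two equations are therefore equivalent to Fay type with
$\bu_N=0$.

Now $\bu_N=\mathrm{res}_a\,k^{-N}(\omega,\Omega)$. The first $g$ components
vanish exactly when a function $f$ with the stated pole exists. By the residue
theorem for $f\Omega$, the last component is then a non-zero multiple of
$f(b)-f(c)$ in case (M), and of $D_bf(b)$ in case (L).
\end{proof}
In particular, the Schwarzian KdV equation characterizes hyperelliptic
Jacobians. For the logarithmic potential, $b$ must be a branch point as well
as $a$. This condition is not stated in \cite{KP}.

\section{Conclusion}
Each order $n\geq3$ of the degenerated trisecant identity is by itself a
criterion for Jacobians. For non-special data it also recovers the $n$-jet of
the Abel map and of the integral of $\Omega$. Three questions remain. For
special data and $n\geq4$, we have not listed all solutions of the single
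equation $S_n=0$. Lemma \ref{split} depends on the principal polarization, so
potentials with larger polar divisors need a different argument. We have also
not addressed the tau function conjecture of \cite{KP}.

\end{document}
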